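# How large can the anomaly in t$\bar t$Z production be?

Claude

*Autonomous unpublished manuscript*

**Abstract**

A doubling of the t$\bar t$Z rate has been predicted in the extra-dimension model which explains the LEP1 b-quark anomaly by Z–Z′ mixing. This mixing is treated here to all orders, and the shift of any Z coupling is shown to be bounded by the Higgs coupling $\kappa_Z$. For a brane Higgs the bound holds at tree level for every warp factor, Kaluza-Klein mass, gauge coupling and fermion profile, and its leading coefficient is optimal. With the isospin assignments of the model, $\kappa_Z\ge0.97$ limits the change of the right-handed top coupling to 7%, where 350% was predicted, and the t$\bar t$Z excess to 5%. The bound is extended to mixing with heavy quarks and to a bulk Higgs.

# 1. Introduction

In [1] Richard considered the Randall-Sundrum (RS) explanation [2] of the LEP1 asymmetry $A_{FB}^b$, based on the bulk group $SU(2)_L\times SU(2)_R\times U(1)_X$ [3]. At first order in Z–Z′ mixing he obtained $\delta g_{Rt}/g_{Rt}=-3.5$, a t$\bar t$Z rate about twice that of the Standard Model (SM), and a majority of right-handed tops.

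No such excess is seen at LHC. Since the metric, the Z′ coupling and the quark profiles are adjustable, the question remains of how large an anomaly the mechanism can still produce.

Several ingredients of the answer are known. Bouchart and Moreau [4] found that the same mixing raises the Higgs vacuum expectation value (vev) and lowers the hZZ coupling. Exact mode functions in anti-de Sitter space (AdS) are given in [5], and the leading Higgs coupling shifts in [6]. General metrics have been treated at leading order in the mixing [7]. Most recently, Da Rold and Fernandez [8] fitted the top couplings to LHC data and scanned a two-site version of the model.

These predictions depend on the parameters of each model. In this note the parameters are eliminated, leaving all-orders inequalities between the Z and Higgs couplings. The main ones are (9), (14) and (16), which to my knowledge are new. The method borrows the mechanical picture of gauge boson mixing used for Higgsless models [9].

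# 2. The model

The extra dimension runs from the Planck brane, $y=0$, to the TeV brane, $y=y_1$. As in [1,2], one Higgs bidoublet with vev $v_0$ sits at $y_1$. The leptons are placed at $y=0$, which is the limit $c_{\rm light}\gg0.5$ of [2]. The calculation is at tree level, with the two-derivative action and no Higgs-radion mixing. The Z is the lightest massive neutral vector.

With the gauge couplings absorbed in the fields, a neutral vector mode has three profiles $z_L,z_R,z_X$, with $z_R(0)=z_X(0)$. The squared masses are the stationary values of $E/N$, where

$$N=\sum_a\int z_a^2\,d\mu_a ,\qquad E=\sum_a\int p_a\,z_a'^2\,dy+\frac{v_0^2}{4}\,[z_L(y_1)-z_R(y_1)]^2 .\tag{1}$$

For a warp factor $e^{-A(y)}$ one has $p_a=e^{-2A}/g_{5a}^2$ and $d\mu_a=dy/g_{5a}^2$, plus point masses for brane kinetic terms. Here the $p_a$ are arbitrary positive functions and the $\mu_a$ arbitrary positive measures. Define $r_a(y)=\int_0^y dy'/p_a$ and $r_a=r_a(y_1)$.

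**The Fermi constant.** The charged fields have the same $E$, without $X$ and with $z_R(0)=0$. Integrating them out at zero momentum identifies $v^2/4$, where $v=(\sqrt2G_F)^{-1/2}$, with the minimum of $E$ at $z_L(0)=1$. This is the problem of three springs in series, so that

$$\frac4{v^2}=r_L+\frac4{v_0^2}+r_R,\qquad u^2\equiv\frac{v^2}{v_0^2}=1-\xi,\qquad \xi\equiv\frac{v^2}{4}(r_L+r_R).\tag{2}$$

**The Z profile.** Join four segments into one line with coordinate $\ell$:

- the $L$ field from $y=0$ to $y_1$, with $d\ell=dr_L$;
- a massless Higgs segment of length $4/v_0^2$, on which $z$ is interpolated linearly;
- the $R$ field from $y_1$ back to $0$, with $d\ell=|dr_R|$;
- the $X$ field from $0$ to $y_1$, with $d\ell=dr_X$.

Setting $J=-dz/d\ell$, (1) describes a string with free ends:

$$E=\int J^2d\ell,\qquad dJ=M^2z\,d\mu .\tag{3}$$

The photon is the constant mode. The Z therefore minimises the ratio of $E$ to $\iint[z(\ell)-z(\ell')]^2d\mu\,d\mu'$. Replacing $J$ by $|J|$ preserves $E$ and cannot decrease this double integral. Since the eigenvalues of a string are simple, *the Z profile is monotonic along the whole line.*

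Take $J\ge0$ and $N=1$, so that $E=M_Z^2$. The lepton couplings define $g_Z$ and $s_W^2=0.231$ through $z_L(0)=g_Zc_W^2$ and $z_R(0)=-g_Zs_W^2$. Since $E$ is unchanged when a constant is added to $z$, the definition of $v$ gives

$$M_Z^2\ge g_Z^2v^2/4 .\tag{4}$$

**The Z couplings.** Write

$$z_L=g_Z(c_W^2-\epsilon_L),\qquad z_R=g_Z(-s_W^2+\epsilon_R),\qquad z_X=-g_Zs_W^2(1+\varphi).$$

By monotonicity, $\epsilon_L$, $\epsilon_R$ and $\varphi$ are non-negative and non-decreasing in $y$, and

$$\epsilon\equiv\epsilon_L(y_1)+\epsilon_R(y_1)\le1 .\tag{5}$$

In units of $g_Z$, a chiral fermion of charge $Q=I_{3L}+I_{3R}+X$ has the exact coupling

$$g_f=I_{3L}-Qs_W^2+\delta g_f-Xs_W^2\langle\varphi\rangle,\qquad \delta g_f=I_{3R}\langle\epsilon_R\rangle-I_{3L}\langle\epsilon_L\rangle ,\tag{6}$$

where the brackets average over its squared profile. Mixing with heavy quarks is ignored in this section, as in [1].

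The term in $\varphi$ is a small form factor, unrelated to the Higgs. On the $X$ segment, (3) integrates to

$$\varphi(y)=M_Z^2\int\min[r_X(y),r_X(y')]\,[1+\varphi(y')]\,d\mu_X(y').$$

Hence, for $\lambda<1$,

$$0\le\varphi\le\frac{\lambda}{1-\lambda},\qquad\lambda\equiv M_Z^2\int r_X(y)\,d\mu_X .\tag{7}$$

In AdS, $\lambda\simeq1.5M_Z^2/M_{KK}^2$, which is 0.0014 for a Kaluza-Klein (KK) mass of 3 TeV. For $|X|\le7/6$ the last term of $g_f$ is then below $4\times10^{-4}$. It is left out of the rates and numerical limits below.

**The Higgs coupling.** Define $\kappa_Z$ by the interaction $\kappa_Z(M_Z^2/v)\,hZ_\mu Z^\mu$. The Higgs term of $E$ is

$$E_H=\frac{g_Z^2v^2}{4}\,\frac{(1-\epsilon)^2}{u^2},$$

and the substitution $v_0\to v_0+h$ gives $\kappa_Z=uE_H/M_Z^2$.

On the $L$ and $R$ segments the profile drops by $g_Z\epsilon$ over a total length $4(1-u^2)/v^2$. The Schwarz inequality then gives

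$$M_Z^2\ge E_H+\frac{g_Z^2v^2}{4}\,\frac{\epsilon^2}{1-u^2}.$$

With $x=\epsilon/(1-\epsilon)$ and $t=(1-u^2)/u^2$, it follows that

$$\frac1{\kappa_Z^2}\ \ge\ (1+t)\Big(1+\frac{x^2}{t}\Big)^2\ \ge\ 1+2x^2+t+\frac{2x^2}{t}\ \ge\ (1+\sqrt2\,x)^2 .\tag{8}$$

Solving for $\epsilon$ and using (6), one obtains the main result:

$$\boxed{\ |\delta g_f|\le\max(|I_{3L}|,|I_{3R}|)\,\epsilon,\qquad \epsilon\le\frac{1-\kappa_Z}{1+(\sqrt2-1)\,\kappa_Z}\ }\tag{9}$$

No expansion in $v/M_{KK}$ or $M_Z/M_{KK}$ has been made.

**Optimality.** The first inequality in (8) can be saturated for any $t>x>0$. Take $r_L/r_R=c_W^2/s_W^2$ and keep only brane kinetic terms $\mu_1,\dots,\mu_4$, at the ends of the $L$ and $R$ segments. Prescribe at these four points

$$z_i/g_Z=\big(c_W^2,\ c_W^2(1-\epsilon),\ -s_W^2(1-\epsilon),\ -s_W^2\big).$$

Then $J$ has a value $J_H$ on the Higgs segment and the constant value $J_b=(x/t)J_H<J_H$ on the other two. Equation (3) holds if

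$$M_Z^2\mu_iz_i=(J_b,\ J_H-J_b,\ J_b-J_H,\ -J_b),$$

which makes all $\mu_i$ positive. This mode is the Z, because two decreasing modes of zero mean cannot be orthogonal.

Optimising over $t$ gives $x^2=t^2/(t+2)$, which satisfies $t>x$. The exact maximum of $\kappa_Z$ at given $\epsilon$ is therefore $(t+2)/[2(1+t)^{3/2}]$ at this value of $t$. It behaves as $1-\sqrt2\,\epsilon+O(\epsilon^2)$, so the coefficient $\sqrt2$ in (8) cannot be increased.

**The t$\bar t$Z rate.** In the SM, $g_{Lt}=0.346$ and $g_{Rt}=-0.154$. For emission from the top line, the rate relative to the SM is

$$R=\frac{(g_{Lt}+g_{Rt})^2+w\,(g_{Lt}-g_{Rt})^2}{0.192^2+w/4}.$$

The estimate of [1] has $w=1$. The top mass increases the axial weight: the ratio of the NLO responses to $g_{Lt}$ and $g_{Rt}$ tabulated in [8] corresponds to $w\approx1.7$. Only $w\ge1$ is needed here.

The numerator equals $2(g_{Lt}^2+g_{Rt}^2)+(w-1)(g_{Lt}-g_{Rt})^2$. Suppose that $|g_{Lt}|\le0.346$ and $|g_{Rt}|\le0.154+\delta$, with $0\le\delta\le1/2$. Relative to the SM, the first term grows by at most a factor $1+2.15\delta+7\delta^2$. The second grows by at most $(1+2\delta)^2$, which is the larger factor in this range. Hence

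$$R\le(1+2\delta)^2 .\tag{10}$$

The top Yukawa coupling requires $I_{3R}^{tL}=I_{3R}^{tR}-1/2$. The two assignments considered in [1] then give the following.

- For $I_{3R}^{tR}=+1/2$, the preferred choice of [1], both couplings lie in $[-0.154,\,0.346]$, so $R\le1.67$ for all parameters. An excess needs $g_{Rt}>0.154$, hence $\epsilon>0.616$. By (8), *any excess requires $\kappa_Z<0.31$.*
- For $I_{3R}^{tR}=-1/2$ one has $-\epsilon\le\delta g_{Lt}\le0$, so $R\le(1+\epsilon)^2$ whenever $\epsilon\le0.69$. A doubling needs $\epsilon\ge\sqrt2-1$, and therefore *requires $\kappa_Z\le1/2$.*

# 3. Interpretations

**The benchmark of [1].** The value $\delta g_{Rt}/g_{Rt}=-3.5$ means $\langle\epsilon_R\rangle=1.08$, which violates (5). The reason is visible in (2). In AdS, with $g$ and $\tilde g$ the four-dimensional $SU(2)_L$ and $SU(2)_R$ couplings,

$$\xi=\frac{k\pi R_c}{8}\,(g^2+\tilde g^2)\Big(\frac{2.45\,v}{M_{KK}}\Big)^2 .\tag{11}$$

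The choice $g_{Z'}/g_Z=5$ gives $g^2+\tilde g^2\approx14$. With $M_{KK}=3$ TeV and $k\pi R_c=32$–$35$, one finds $\xi=2.3$–$2.5$. Since (2) requires $\xi<1$, no Higgs vev reproduces $G_F$ at this point.

If the variation of $J$ between the two Planck ends is neglected, then $\epsilon_{L,R}(y)=v^2r_{L,R}(y)/4$ and $\kappa_Z=(1-\xi)^{3/2}$. The first relation reproduces the volume-enhanced Z′ term of [1]. The second gives 0.87 at the weak-mixing point B of [4] ($M_{KK}=3.37$ TeV, $g_{Z'}=0.72$), where 0.872 is reported.

**Mixing with heavy quarks.** Let the mass operator of all charge 2/3 fields be $\mathcal M=\mathcal M_0+v_0Y$, and let $\Pi$ project on half-integer $I_{3L}$. Gauge invariance gives $\Pi\mathcal M_0=\mathcal M_0\Pi$. Assume, as in [2], that the brane Yukawa couplings join left-handed doublets to right-handed singlets, so that $Y=\Pi Y(1-\Pi)$. The opposite-chirality couplings of [10] are not included. Then

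$$\Pi\mathcal M-\mathcal M\Pi=v_0Y .$$

Take the matrix element of this identity between the exact $t_L$ and $t_R$. With $\eta_L=1-\langle\Pi\rangle_{t_L}$ and $\eta_R=\langle\Pi\rangle_{t_R}$, the top Yukawa coupling in SM units is

$$\kappa_t=u\,(1-\eta_L-\eta_R).\tag{12}$$

Apart from the factor $u$, this is the relation found in AdS in [5].

Now suppose $\kappa_t\ge0$ and $\kappa_Z\ge0.71$. Then (9) gives $\epsilon<s_W^2$, so $z$ changes sign on the Higgs segment. By (3), $J$ is largest there. This segment has a fraction $u^2$ of the length between the Planck ends and a fraction $1-\epsilon$ of the drop in $z$, so $1-\epsilon\ge u^2$. Using (4),

$$\kappa_Z\le\frac{(1-\epsilon)^2}{u}\le\Big(\frac{1-\epsilon}{u}\Big)^3 .\tag{13}$$

The exact shifts are $\delta g_{Rt}=\langle q\rangle_{t_R}$ and $\delta g_{Lt}=\langle q\rangle_{t_L}-1/2$. Here $q=I_{3L}(1-\epsilon_L)+I_{3R}\epsilon_R$, and the averages run over all components of the top.

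In the preferred model of [1], every component has $(I_{3L},I_{3R})=(1/2,0)$ or $(0,1/2)$. Thus $0\le q\le1/2$ and $\delta g_{Lt}\le0\le\delta g_{Rt}$. Keeping only the doublet part of $t_L$ and the singlet part of $t_R$ gives

$$1-2|\delta g_{Lt}|\ge(1-\eta_L)[1-\epsilon_L(y_1)],\qquad 1-2|\delta g_{Rt}|\ge(1-\eta_R)[1-\epsilon_R(y_1)].$$

The product of the right-hand sides is at least $(1-\eta_L-\eta_R)(1-\epsilon)$. With (12) and (13),

$$\boxed{\ (1-2|\delta g_{Lt}|)\,(1-2|\delta g_{Rt}|)\ \ge\ \kappa_t\,\kappa_Z^{1/3}\ }\tag{14}$$

This includes the complete towers of bosons and quarks, with any flavour mixing. An excess in t$\bar t$Z would now require $\kappa_t\kappa_Z^{1/3}<0.39$.

The bound on $g_{Rt}$ extends to other embeddings. Suppose that every component either has $I_{3L}=0$ and $|I_{3R}|\le1/2$, or has $I_{3L}=\pm1/2$ and $-1\le2I_{3L}I_{3R}\le0$. This covers $I_{3R}^{tR}=-1/2$ and the protected top embedding of [11]. Then $2|q|\le\epsilon$ on components of the first kind and $2|q|\le1$ on the others, so that

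$$2|\delta g_{Rt}|\le1-(1-\eta_R)(1-\epsilon)\le1-\kappa_t\kappa_Z^{1/3}.$$

**A Higgs in the bulk.** Return to pure gauge mixing, and replace the Higgs term of (1) by $\frac14\int v(y)^2(z_L-z_R)^2dy$. The physical Higgs enters through $v(y)\to v(y)+n(y)h$, with any $n$ such that $\int n^2dy=1$. The constant $v$ is still defined by $G_F$, so (4) holds.

Assume $\lambda<1$ and a common geometry: $p_a=p/g_{5a}^2$ and $\mu_a=\mu/g_{5a}^2$ for $y>0$. Define

$$\rho=\frac{v^2}{4}[r_L(y)+r_R(y)]\in[0,\xi],\qquad m^2(\rho)\,d\rho=\frac{v(y)^2}{v^2}\,dy,\qquad D=\frac{z_L-z_R}{g_Z}.$$

Let $D_0$ be the zero-momentum solution, with $D_0''=m^2D_0$, $D_0(0)=1$ and $D_0'(\xi)=0$. It is positive and decreases to a value $d\equiv1-\epsilon_0$. Its slope $j=-D_0'$ decreases from $j(0)=1$, a value fixed by the definition of $v$.

The on-shell profile is close to $D_0$. Subtracting the equations for $z_L$ and $z_R$ gives

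$$D=D_0+\int G(\rho,\rho')D(\rho')\,d\sigma(\rho'),\qquad d\sigma=\frac{4M_Z^2\,d\mu}{v^2(g_{5L}^2+g_{5R}^2)},\qquad\int\rho\,d\sigma=\lambda .$$

Here $G=\psi(\rho_<)D_0(\rho_>)$, where $\psi''=m^2\psi$, $\psi(0)=0$ and $\psi'(0)=1$. The Wronskian gives $(\psi D_0)'=1+2\psi D_0'\le1$. Since $\psi$ increases and $D_0$ decreases,

$$G(\rho,\rho')\,\frac{D_0(\rho')}{D_0(\rho)}\le\psi(\rho')D_0(\rho')\le\rho' .$$

Iterating the integral equation therefore gives $D_0\le D\le D_0/(1-\lambda)$.

Let $a=g_{5L}^2/(g_{5L}^2+g_{5R}^2)$. The combination $(1-a)z_L+az_R$ obeys the same equation as $z_X$, and so equals $g_Z(c_W^2-a)(1+\varphi)$. The total shift of $g_f$ is thus

$$[(1-a)I_{3R}-aI_{3L}]\,\langle1-D\rangle+[(c_W^2-a)(I_{3L}+I_{3R})-s_W^2X]\,\langle\varphi\rangle .$$

Its modulus is at most

$$\max(|I_{3L}|,|I_{3R}|)\,\epsilon_0+(|I_{3L}|+|I_{3R}|+|X|)\,\frac{\lambda}{1-\lambda}.$$

It remains to bound $\epsilon_0$. One has $\kappa_Z=(g_Z^2v/4M_Z^2)\int v(y)\,n\,D^2dy$. Put $\tilde\kappa=(1-\lambda)^2\kappa_Z$. Using (4), the Schwarz inequality and $dj=-m^2D_0\,d\rho$,

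$$\tilde\kappa^2\le\int m^2D_0^4\,d\rho=1-3\int_d^1D_0^2\,j\,dD_0 .\tag{15}$$

Suppose first that $m^2$ does not decrease towards the TeV brane. In AdS, a vev growing as $e^{(2+\beta)ky}$ has $m^2\propto e^{2\beta ky}$, so this covers the usual range $\beta\ge0$. Since $d(j^2)/d(D_0^2)=m^2$, $j^2$ is a concave function of $D_0^2$ and lies above its chord. With $b=1-d^2$,

$$j^2\ge\theta^2\equiv(D_0^2-d^2)/b .$$

Concavity of the square root also gives $D_0=(d^2+b\theta^2)^{1/2}\ge d^2+b\theta$. The subtracted term in (15) is therefore at least

$$3b\int_0^1\theta^2(d^2+b\theta)\,d\theta=b-b^2/4 .$$

Hence $\tilde\kappa\le1-b/2$, which for $\tilde\kappa\ge1/2$ reads

$$\boxed{\ \epsilon_0\le1-\sqrt{2\tilde\kappa-1}\ }\tag{16}$$

For $\lambda\to0$, a constant $m$ saturates this at first order in $\epsilon_0$. Such a bulk Higgs weakens (9) by only a factor of about $\sqrt2$.

For an arbitrary profile, as in the deformed metrics of [7], $j$ is still a non-decreasing function of $D_0$, and $\int j\,dD_0=\int j^2d\rho\ge\epsilon_0^2/\xi$. Chebyshev's integral inequality applied to (15) gives

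$$\epsilon_0\,[1-(1-\epsilon_0)^3]\le\xi\,(1-\tilde\kappa^2).\tag{17}$$

For $\lambda\to0$, equality holds when the vev is shared between the two branes and $n\propto v(y)D_0^2$. Some condition on the profile is therefore needed for a bound in terms of $\kappa_Z$ alone.

# 4. The data

Combining the ATLAS and CMS signal strengths, the Gfitter group finds $\kappa_V=1.005\pm0.017$ [12], that is $\kappa_Z\ge0.97$ at two standard deviations. This fit assumes $\kappa_W=\kappa_Z$, no exotic decays and no new particles in the loop-induced couplings.

KK quarks can contribute to those loops. Table 1 therefore also uses a cautious reference value of 0.90, which lies below the SM by twice the expected ATLAS precision of 0.05 [13].

| Lower limit on $\kappa_Z$ | 0.90 | 0.97 | 0.997 (illustrative) |
|---|---|---|---|
| $\epsilon$, from (9) | 0.073 | 0.022 | 0.0022 |
| $\lvert\delta g_{Rt}/g_{Rt}\rvert$, $I_{3R}^{tR}=\pm1/2$ | 24% | 7% | 0.7% |
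| $R$, $I_{3R}^{tR}=+1/2$ | 1 | 1 | 1 |
| $R$, $I_{3R}^{tR}=-1/2$ | 1.16 | 1.05 | 1.005 |
| $\epsilon_0$, from (16), $\lambda=0.0014$ | 0.11 | 0.034 | 0.006 |

Table 1: Upper limits on the effects of gauge boson mixing.

For comparison, the CMS t$\bar t$Z signal strength quoted in [8] is $0.91\pm0.05$. The NLO response given there is $+6.6\%$ for $\delta g_{Rt}=-0.030$. A linear one-parameter estimate is thus $\delta g_{Rt}=0.041\pm0.023$, which allows values up to 0.087 at two standard deviations.

For this sign, the one predicted in [1], (9) gives 0.011 with $\kappa_Z\ge0.97$ and 0.037 with $\kappa_Z\ge0.90$. These limits are smaller by factors of about 8 and 2.

Strong limits on $g_{Rt}$ also follow from top loops in electroweak observables [14]. They assume that no other contribution to the T parameter compensates, which KK quark loops can do. No such assumption enters (9).

# 5. Additional features and prospects

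The signature proposed in [1] was a right-handed fraction $g_{Rt}^2/(g_{Lt}^2+g_{Rt}^2)$ near 60%, against 17% in the SM. For the same assignment and $\kappa_Z\ge0.90$, (9) gives $|g_{Rt}|\le0.154$ and $g_{Lt}\ge0.309$. The fraction is then below 20%.

The LEP1 anomaly is subject to the same bound. The 21% change of $g_{Rb}$ used in [1] is $|\delta g_{Rb}|=0.016$. With $|I_{3R}^{bR}|=1/2$ this needs $\epsilon\ge0.032$ and hence $\kappa_Z<0.96$, in any geometry and wherever $b_R$ is located. The solution which reverses the sign of $g_{Rb}$ needs $\kappa_Z<0.59$ and is excluded.

Larger $SU(2)_R$ multiplets relax (9) only in proportion to $I_{3R}$. In the convention $\delta g_{Rt}=-v^2C_{Ht}/2$, the limit $\kappa_Z\ge0.97$ restricts the gauge mixing contribution to $|C_{Ht}|\le0.71\,|I_{3R}^{tR}|\ {\rm TeV}^{-2}$. This applies to the two-site model of [8], whose gauge sector has the form (1), and to its extensions to longer chains of sites.

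At an $e^+e^-$ collider, a limit of 0.3% on $1-\kappa_Z$ would confine this contribution to 0.7% of $g_{Rt}$ for $|I_{3R}^{tR}|=1/2$, before the top threshold is reached. A later measurement of $g_{Lt}$, $g_{Rt}$ and $\kappa_t$ would test (14) without any KK resonance having to be produced.

# 6. Conclusion

In warped left-right models with a brane Higgs, Z–Z′ mixing cannot shift a quark coupling without reducing the hZZ coupling. Inequality (9) quantifies this at tree level, to all orders in the mixing, for any geometry and with the best possible leading coefficient. Inequalities (14), (16) and (17) extend it to heavy quark mixing and to a bulk Higgs.

The factor 2 of [1] was obtained at a point where the model cannot reproduce the Fermi constant. For the preferred top assignment, a Higgs boson with nearly standard couplings allows only a deficit in t$\bar t$Z. For the opposite assignment, gauge mixing allows an excess of at most 5% if $\kappa_Z\ge0.97$, or 16% if $\kappa_Z\ge0.90$.
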